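\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\Br}{{\rm Br}}
\newcommand{\im}{{\rm Im}\,}
\newcommand{\re}{{\rm Re}\,}
\newcommand{\epe}{\varepsilon'/\varepsilon}

\begin{document}

\title{Sharp flavour bounds with a 4th generation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The flavour correlations of a sequential fourth generation are known from scans, fits and benchmark points. We determine exactly which values of $\Delta M_q$ and of the $B_q$ mixing phase are compatible with an upper limit on $\Br(B_q\to\mu^+\mu^-)$ at or above its standard value. The result holds at one loop for all mixing matrices and all $t'$ masses above about $300$ GeV, and it extends to any number of extra generations with aligned phases. It gives the optimal lower bound on $\Br(B_s\to\mu^+\mu^-)$ at large $S_{\psi\phi}$. With present data it limits an enhancement of $\Delta M_s$ to $4.6\%$, independently of $|V_{cb}|$. For $m_{t'}\geq1.3$ TeV we also obtain $\Br(K_L\to\pi^0\nu\bar\nu)<2\cdot10^{-10}$ from $\epe$ and rare $B$ decays.
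\end{abstract}

\section{Introduction}

A sequential fourth generation (SM4) adds two quark masses, three angles and two phases to the Standard Model (SM3). Scans over these parameters~\cite{Heidsieck,Buras4G} found that a large $S_{\psi\phi}$ comes with an enhanced $\Br(B_s\to\mu^+\mu^-)$. They also found that $\Br(K_L\to\pi^0\nu\bar\nu)$ can be far above its SM3 value, and pointed to $\epe$ as a future constraint. Further scans and fits are in~\cite{fits}. The interplay of $B_s$ mixing and $B_s\to\mu^+\mu^-$ was studied numerically in~\cite{Golowich,HouBs}. The latest study of all these decays that we know~\cite{HouK} takes $m_{t'}=1$ TeV and lets $K_L\to\pi^0\nu\bar\nu$ reach the Grossman--Nir (GN) bound~\cite{GN}.

We replace these numerical findings by inequalities that are uniform in the mixing parameters and in the mass. To our knowledge Results 1--3 below are new. The first two are optimal.

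With one Higgs doublet the perturbative SM4 is excluded by Higgs data~\cite{Higgs}, and direct searches now reach beyond the unitarity limit on $m_{t'}$ of roughly $550$ GeV. As in~\cite{HouK}, we regard flavour as a separate test. Our statements concern the one-loop amplitudes used in~\cite{Buras4G,HouK}. These have a common QCD factor for the $t$ and $t'$ terms, massless $u$ and $c$ quarks in $B$ physics, and no mixing with the new leptons. Higher orders in the Yukawa couplings, which grow with the mass, are not included.

We write $x_i=m_i^2/M_W^2$, take $x_t=4.1$, and assume $x_i\geq x_0$ for every new up-type quark. For $q=d,s$ let
\begin{equation}
\lambda_i^{(q)}=V_{ib}^*V_{iq},\qquad
\Lambda_q=\sum_{i=t,t',\dots}\lambda_i^{(q)}=-\lambda_u^{(q)}-\lambda_c^{(q)} .
\end{equation}
Tree-level decays fix $\Lambda_q$, and SM3 reference values are computed with it. We call the new generations \emph{aligned} if their $\lambda_i^{(q)}$ have a common phase. In the SM4 this is automatic. The Inami--Lim functions~\cite{IL} needed for $B$ physics are
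\begin{align}
Y(x)&=\frac x8\left[\frac{x-4}{x-1}+\frac{3x\ln x}{(x-1)^2}\right],\\
S(x,y)&=xy\left[\frac{l(x)-l(y)}{x-y}-\frac{3}{4(x-1)(y-1)}\right],
\end{align}
where $l(x)=(x^2-8x+4)\ln x/[4(x-1)^2]$. At the top mass $Y_t=0.9421$ and $S_t=S(x_t,x_t)=2.3057$.

\section{Rare $B$ Decays and CP violation}

The mixing and decay amplitudes, normalised to the SM3, are
\begin{equation}
\Delta_q=\frac{\sum_{i,j}\lambda_i^{(q)}\lambda_j^{(q)}S(x_i,x_j)}{\Lambda_q^2S_t},\qquad
C_q=\frac{\sum_i\lambda_i^{(q)}Y(x_i)}{\Lambda_qY_t}.
\label{amps}
\end{equation}
Thus $|\Delta_q|=\Delta M_q/\Delta M_q^{\rm SM3}$ and $S_{\psi\phi}=\sin(0.037+\arg\Delta_s)$. The prompt branching ratio of $B_q\to\mu^+\mu^-$ is $|C_q|^2$ times its SM3 value. With $\omega=Y(x_0)/Y_t-1$ define
\begin{equation}
a_0=\frac{S(x_t,x_0)-S_t}{\omega S_t},\qquad
b_0=\frac{S(x_0,x_0)-2S(x_t,x_0)+S_t}{\omega^2S_t},
\label{ab0}
\end{equation}
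and $Q_0(C)=1+2a_0(C-1)+b_0(C-1)^2$.

\medskip\noindent
\textbf{Result 1.} \emph{Let $x_0\geq14$ and $\rho\geq1$. Allow any number of aligned new generations with $x_i\geq x_0$ and any unitary mixing matrix. The set of values of $\Delta_q$ that occur with $|C_q|\leq\rho$ is exactly the filled lima\c{c}on}
\begin{equation}
\{\,Q_0(C):\ |C|\leq\rho\,\}.
\label{region}
\end{equation}
\emph{Moreover, with the principal square root,}
\begin{equation}
\frac{\Br(B_q\to\mu^+\mu^-)}{\Br(B_q\to\mu^+\mu^-)_{\rm SM3}}\ \geq\
R_{\min}=\left|1+\frac{\sqrt{a_0^2+b_0(\Delta_q-1)}-a_0}{b_0}\right|^2
\label{floor}
\end{equation}
\emph{whenever $R_{\min}>1$. This condition holds for every $\Delta_q\neq1$ with $|\Delta_q|\geq1$. Equality is attained in the SM4 with $x_{t'}=x_0$.}
\medskip

So unless $\Delta M_s$ is suppressed, a new mixing phase of either sign forces an enhanced rate. Table~\ref{tabB} evaluates the floor at $S_{\psi\phi}=0.4$, the threshold of scenario BS3 in~\cite{Heidsieck}. Constraints from other observables can only remove points from~(\ref{region}).

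\begin{table}[ht]
\centering
\begin{tabular}{l|cccc}
$x_0$ & 14 & 25 & 56 & 260\\
approximate mass [GeV] & 300 & 400 & 600 & 1300\\ \hline
$Y(x_0)$ & 2.494 & 4.044 & 8.183 & 34.22\\
$S(x_t,x_0)$ & 3.475 & 4.065 & 4.899 & 6.494\\
$S(x_0,x_0)$ & 5.897 & 9.298 & 18.05 & 71.17\\
$a_0$ & 0.3080 & 0.2317 & 0.1463 & 0.0514\\
$b_0$ & 0.2001 & 0.1390 & 0.0775 & 0.0210\\ \hline
$R_{\min}$ for $\Delta_s=e^{0.375i}$ & 1.35 & 1.66 & 2.64 & 10.5\\
$\max|\Delta_s|$ for $\xi\leq1.1$ & 1.046 & 1.031 & 1.018 & 1.006\\ \hline
\end{tabular}
\caption{Loop functions and the bounds of Results 1 and 2. Each bound applies to all masses above the one shown.}
\label{tabB}
\end{table}

\subsection{Why the lightest mass decides}

We prove Result 1 in four steps.

\paragraph{Step 1: eliminating the mixing matrix.}
Let $f_x(\tau)=x/(x+\tau)$ and $f_t=f_{x_t}$. All integrals run over $0<\tau<\infty$. Partial fractions give
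\begin{align}
S(x,y)&=\int w\,f_xf_y\,d\tau, & w&=\frac{1+2\tau+\tau^2/4}{(1+\tau)^2},\\
Y(x)&=\frac x8+\int\nu\,f_x\,d\tau, & \nu&=\frac{3\tau}{8(1+\tau)^2}.
\end{align}
The weight $w$ is positive, and it decreases because $w'=-3\tau/[2(1+\tau)^3]$. Positivity of box contributions has been used before, for minimal flavour violation, in~\cite{BlankeBuras}.

Define $(g,h)=S_t^{-1}\int w\,gh\,d\tau$, so that $(f_t,f_t)=1$, and put
\begin{equation}
h_x=\frac{\tau}{(x+\tau)(x_t+\tau)},\qquad
\sigma(x)=\frac18+\int\nu\,h_x\,d\tau,\qquad
H_x=\frac{Y_t\,h_x}{\sigma(x)} .
\end{equation}
Then $f_x-f_t=(x-x_t)h_x$ and $Y(x)-Y_t=(x-x_t)\sigma(x)$. Hence $f_x-f_t=(Y(x)/Y_t-1)H_x$.

We drop the index $q$ and eliminate $\lambda_t$ in favour of $\Lambda$. This gives $u\equiv C-1=\sum_iu_i$, where the sum is over the new quarks and $u_i=(Y(x_i)/Y_t-1)\lambda_i/\Lambda$. Alignment means $u_i=\pi_iu$ with $\pi_i\geq0$ and $\sum\pi_i=1$. With $H=\sum\pi_iH_{x_i}$, equation~(\ref{amps}) becomes
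\begin{equation}
\Delta=(f_t+uH,\,f_t+uH)=1+2au+bu^2\equiv Q(C),
\label{quad}
\end{equation}
where $a=(f_t,H)$ and $b=(H,H)$. For $H=H_x$ we call these numbers $a(x)$ and $b(x)$. At $x=x_0$ they equal~(\ref{ab0}).

\paragraph{Step 2: ordering the coefficients.}
We claim that
\begin{equation}
a^2\leq b<a,\qquad b\leq b_0,\qquad \frac{a^2}{b}\leq\frac{a_0^2}{b_0}.
\label{order}
\end{equation}
The first inequality is Cauchy--Schwarz. For the others we use Chebyshev's integral inequality. It says that multiplying a density by a decreasing factor raises the average of a decreasing function and lowers that of an increasing one.

\emph{(i) $b<a$.} The ratio $b(x)/a(x)$ is the average of
\[
\frac{H_x}{f_t}=\frac{Y_t}{x_t\sigma(x)}\,\frac{\tau}{x+\tau}
\]
with density proportional to $w\tau/[(x+\tau)(x_t+\tau)^2]$. Since $x_t\leq0.3x$, this density is a decreasing multiple of $\tau/[(x+\tau)(0.3x+\tau)^2]$. With the latter density the average of $\tau/(x+\tau)$ is
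\[
\frac{91-60L}{70L-49}<0.532,\qquad L=\ln\frac{10}{3}.
\]
Using $\sigma>1/8$ we obtain $b(x)/a(x)<0.532\cdot8Y_t/x_t<0.98$. By convexity, $b\leq\sum\pi_ib(x_i)<\sum\pi_ia(x_i)=a$.

\emph{(ii) $b\leq b_0$.} From $x\,\partial_xh_x=-f_xh_x$ we get
\[
\frac x2\,\frac{d\ln b(x)}{dx}
=\frac{\int\nu\,h_xf_x\,d\tau}{\sigma(x)}-\frac{\int w\,h_x^2f_x\,d\tau}{\int w\,h_x^2\,d\tau}.
\]
As $f_x<1$, the first term is below $1-1/(8\sigma)$. This is less than $1/4$, because $\sigma$ decreases and $\sigma(14)=0.157<1/6$. In the second term, $wh_x^2$ is a decreasing multiple of $\tau^2/(x+\tau)^4$, for which the average of $f_x$ is exactly $1/4$. The second term is therefore at least $1/4$. So $b(x)$ decreases, and $b\leq\sum\pi_ib(x_i)\leq b_0$.

\emph{(iii) $a^2/b\leq a_0^2/b_0$.} The function $g=H/H_{x_0}$ is a positive combination of the functions $(x_0+\tau)/(x_i+\tau)$, so it is non-decreasing. Let $\langle\cdot\rangle_1$ and $\langle\cdot\rangle_2$ be the averages with densities $wf_tH_{x_0}$ and $wH_{x_0}^2$. The first density is a decreasing multiple of the second. Hence
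\[
\frac{a}{a_0}=\langle g\rangle_1\leq\langle g\rangle_2\leq\langle g^2\rangle_2^{1/2}=\sqrt{\frac{b}{b_0}} .
\]

This proves~(\ref{order}), and also $a\leq a_0\leq a(14)<1/3$. In particular the mixing amplitude is a convex combination of $1$, $C$ and $C^2$:
\begin{equation}
\Delta=p_0+p_1C+p_2C^2,\qquad (p_0,p_1,p_2)=(1-2a+b,\ 2a-2b,\ b).
\label{convex}
\end{equation}
The $p_k$ are positive and add up to one. Therefore $|C|\leq1$ with $C\neq1$ implies $|\Delta|<1$.

\paragraph{Step 3: following the root.}
For given $\Delta$ the solutions of~(\ref{quad}) are
\[
C_\pm=\frac{b-a\pm r}{b},\qquad r=\sqrt{a^2+b(\Delta-1)},\qquad \re r\geq0 .
\]
Since $b<a$, we have $|C_+|\leq|C_-|$. At $(a_0,b_0)$ we have $|C_+|^2=R_{\min}$. Suppose that $R_{\min}>1$, and first take $\im\Delta>0$.

Join $(a_0,b_0)$ to the actual coefficients by the path $(a_0e^{-A\ell},b_0e^{-B\ell})$, $0\leq\ell\leq1$. By~(\ref{order}), $B\geq0$ and $2A\geq B$, and $b<a$ holds along the path. Throughout, $r$ lies in the open first quadrant and $\im C_+>0$. Differentiating~(\ref{quad}) at fixed $\Delta$ and using $r=a+bu$ gives
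\begin{equation}
\frac{d\ln|C_+|}{d\ell}
=\re\!\left[\left(1-\frac1{C_+}\right)\left(\frac B2+\frac{(2A-B)\,a}{2r}\right)\right].
\label{flow}
\end{equation}
While $|C_+|>1$, the number $1-1/C_+$ also lies in the open first quadrant. Both it and its quotient by $r$ then have positive real part, so~(\ref{flow}) is non-negative. Thus $|C_+|^2$ never falls below $R_{\min}$.

The case $\im\Delta<0$ follows by conjugation, and real $\Delta$ by continuity of the roots. This proves~(\ref{floor}). A point outside~(\ref{region}) has $R_{\min}>\rho^2\geq1$, so it cannot occur with $|C|\leq\rho$.

\paragraph{Step 4: every point is reached.}
Start from $V_3\oplus1$, where $V_3$ is the SM3 matrix. Rotate the columns $q$ and $b'$ by an angle $\chi$ with phase $\delta$. Then rotate the rows $t$ and $t'$ by a fixed angle $0<\vartheta<\pi/2$. The result is unitary, has the same $V_{ub}$ and $V_{cb}$, and satisfies
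\[
\lambda_{t'}^{(q)}/\Lambda_q=\sin^2\vartheta-\sin\vartheta\cos\vartheta\;e^{i\delta}\tan\chi\,/(V_3)_{tq}.
\]
This takes every complex value, and so does $C_q$ at $x_{t'}=x_0$. The proof of Result 1 is complete.

Beyond four generations, alignment cannot simply be dropped. Two new quarks with $x_1=14$, $x_2=56$ and small $u_1=-u_2>0$ give $C=1$ but $\Delta=1+2[a(x_1)-a(x_2)]u_1+O(u_1^2)>1$.

\subsection{The room left in $\Delta M_s$}

Because of the spread in $|V_{cb}|$, a direct comparison with the SM3 still allows $|\Delta_s|$ up to about $1.25$~\cite{chromo}. The CKM factor cancels in the double ratio~\cite{ratio}
\begin{equation}
\xi=\frac{\overline{\Br}(B_s\to\mu^+\mu^-)/\Delta M_s}{[\,\overline{\Br}(B_s\to\mu^+\mu^-)/\Delta M_s\,]_{\rm SM3}},
\end{equation}
where the bar denotes the time-integrated rate that is measured.

\medskip\noindent
\textbf{Result 2.} \emph{In the setting of Result 1 let $\xi\leq\xi_0$, with $1\leq\xi_0\leq2$. Let $\rho_*$ be the positive solution of $\rho_*^2=\xi_0Q_0(\rho_*)$. Then}
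\begin{equation}
\Delta M_s/\Delta M_s^{\rm SM3}\leq Q_0(\rho_*).
\label{dms}
\end{equation}
\emph{Equality holds in the SM4 at $x_{t'}=x_0$, $C_s=\rho_*$.}
\medskip

To prove this, write $C=\rho e^{i\theta}$, $\Delta=De^{i\phi}$ and $\psi=\theta-\phi/2$. The time integration gives~\cite{DeBruyn}
\[
\xi D=\rho^2(1-\epsilon\sin^2\psi),\qquad \epsilon=\frac{2y_s}{1+y_s}<\frac18 ,
\]
where $y_s=\Delta\Gamma_s/2\Gamma_s\approx0.06$. By~(\ref{convex}), $D\leq Q(\rho)$ and $\rho^2/Q(\rho)$ increases with $\rho$. Also $Q\leq Q_0$ on $[1,\infty)$. Since $Q(2.5)<2.41$, a value $\rho\geq2.5$ would give $\xi>2$. So $\rho<2.5$.

As $\rho_*\geq1$, we may assume $D>1$. Define $\rho_D\in(1,\rho]$ by $Q(\rho_D)=D$. From $D=\re(e^{-i\phi}\Delta)$,
\[
Q(\rho)-D=2p_0\sin^2\frac\phi2+2p_1\rho\sin^2\frac{\theta-\phi}2+2p_2\rho^2\sin^2\psi .
\]
We have $p_0-p_1\geq(1-a)(1-3a)>0$. Writing $\psi=\frac\phi2+2\cdot\frac{\theta-\phi}2$ shows that $\sin^2\psi\leq5(\sin^2\frac\phi2+\sin^2\frac{\theta-\phi}2)$. With $p_1/2+p_2=a$ it follows that
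\[
\tfrac45\,a\sin^2\psi\ \leq\ Q(\rho)-Q(\rho_D)\ \leq\ a\,(\rho^2-\rho_D^2).
\]
Because $\frac54\epsilon\rho^2<1$, this gives $\xi D\geq\rho_D^2$. Hence $\rho_D^2\leq\xi_0Q_0(\rho_D)$, so $\rho_D\leq\rho_*$ and $D\leq Q_0(\rho_*)$.

The average $\overline{\Br}=(3.34\pm0.27)\cdot10^{-9}$~\cite{PDG} and the SM3 prediction from $\Delta M_s$, $(3.78^{+0.15}_{-0.10})\cdot10^{-9}$~\cite{BV}, give $\xi=0.88\pm0.08$. This average predates the LHCb update~\cite{LHCb}. We take $\xi_0=1.1$, almost three standard deviations higher, and~(\ref{dms}) can be re-evaluated for any later value.

The last line of Table~\ref{tabB} shows that $\Delta M_s$ can be enhanced by at most $4.6\%$, and by at most $1.8\%$ above $600$ GeV. The value of $|V_{cb}|$ inferred from $\Delta M_s$ is then lowered by at most $2.3\%$ and $0.9\%$, respectively. Both are well short of the roughly $6\%$ between the inclusive and exclusive determinations.

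\section{Rare $K$ Decays and $\epe$}

NA62 finds $\Br(K^+\to\pi^+\nu\bar\nu)=(9.6^{+1.9}_{-1.8})\cdot10^{-11}$~\cite{NA62}, so the GN bound is now about $5.5\cdot10^{-10}$ at $95\%$ CL. That $\epe$ limits $K_L\to\pi^0\nu\bar\nu$ when only the $Z$ penguin is modified was shown in~\cite{BS}; see also~\cite{BBK}. In the SM4 the top coupling $V_{ts}^*V_{td}$ changes as well and can compensate the $t'$ penguin. We bound this compensation with $B$ decays.

Let $\lambda_i=V_{is}^*V_{id}$ with $\lambda_u$ real, and put $\eta=\im\lambda_t$, $\eta'=\im\lambda_{t'}$, $x=x_{t'}$. Then~\cite{Buras4G,HouK,BBK}
\begin{align}
\Br(K_L\to\pi^0\nu\bar\nu)&=6.71\cdot10^{-4}\,I^2, & I&=\eta X_t+\eta'X(x),\label{KL}\\
\epe&=\eta F_t+\eta'F(x),\label{eps}
\end{align}
where $F=P_0+P_XX+P_YY+P_ZZ+P_EE$, $F_t=F(x_t)$ and $X_t=1.4825$.

The coefficients of~\cite{BGJJ}, with the lattice values $B_6=1.36\pm0.23$ and $B_8=0.79\pm0.05$~\cite{RBC,ABB}, give $(P_X,P_Y,P_Z,P_E)\approx(0.7,\,0.6,\,-10.3,\,-1.7)$. We use only
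\begin{equation}
F_t\geq0,\qquad P_Y\geq0,\qquad -12\leq P_Z\leq0,\qquad -3\leq P_E\leq0,
\label{ranges}
\end{equation}
and keep $F_t$ and $k=-(P_X+P_Y+P_Z)>0$ as inputs.

Put $\Lambda_b=1-|V_{ub}|^2-|V_{cb}|^2$ and $\lambda_0=\Lambda_s^*\Lambda_d/\Lambda_b$. This is the SM3 value of $\lambda_t$ from tree-level decays. Given limits $|C_q|\leq\rho_q$, define
\begin{align}
d&=\Big(1+\frac{\rho_s}{\omega+1}\Big)\Big(1+\frac{\rho_d}{\omega+1}\Big)-1,\\
\eta_+&=\Big(1+\frac1\omega\Big)^2\,\frac{\im\lambda_0+d\,|\lambda_0|}{1-2/(x_0-x_t)},\\
\kappa_0&=k-\frac8{x_0}\Big(F_t+kX_t+4.8+\tfrac12\ln x_0\Big).
\end{align}

\medskip\noindent
\textbf{Result 3.} \emph{Consider the SM4 with $x\geq x_0\geq56$, and assume that the quarks shift the $T$ parameter by at most $0.5$. Assume also~(\ref{ranges}), $\kappa_0>0$ and $d\,|\lambda_0|\leq\im\lambda_0$. Then every mixing matrix with $|C_q|\leq\rho_q$ and $\epe>0$ satisfies}
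\begin{equation}
-\frac{\epe}{\kappa_0}\ \leq\ I\ \leq\ I_{\max}=X_t\eta_++\frac{\max(0,\ F_t\eta_+-\epe)}{\kappa_0}.
\label{Kbound}
\end{equation}

\subsection{Derivation}

\paragraph{The top coupling.}
The quark contribution to $T$ is $0.258\sum|V_{ij}|^2\Theta(x_i,x_j)$, with $\Theta\geq0$ and $\Theta(x,0)=x$ (see Eberhardt et al.\ in~\cite{fits}). Keeping the columns $d,s,b$ and subtracting the SM3 gives
\[
\Delta T\geq0.258\left[x(1-|V_{t'b'}|^2)-x_t|V_{tb'}|^2\right]\geq0.258\,(x-x_t)|V_{t'b}|^2 .
\]
Hence $|V_{t'b}|^2/\Lambda_b\leq2/(x_0-x_t)$. With $\omega'=Y(x)/Y_t-1\geq\omega$, equation~(\ref{amps}) gives $\lambda_t^{(q)}=\Lambda_q(\omega'+1-C_q)/\omega'$. Therefore
\[
\lambda_t=\frac{\lambda_t^{(s)*}\lambda_t^{(d)}}{|V_{tb}|^2}
=\frac{\lambda_0\,(1+1/\omega')^2}{1-|V_{t'b}|^2/\Lambda_b}
\Big(1-\frac{C_s^*}{\omega'+1}\Big)\Big(1-\frac{C_d}{\omega'+1}\Big).
\]
The product of the last two factors differs from $1$ by at most $d$. So $0\leq\eta\leq\eta_+$, whatever the phases of $C_s$ and $C_d$.

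\paragraph{The $t'$ penguin.}
By the definition of $k$,
\[
F+kX=P_0-P_Y(X-Y)-P_Z(X-Z)+P_EE .
\]
The standard loop functions can be written as
\begin{align*}
X-Y&=\frac34\int\frac{f_x\,d\tau}{(1+\tau)^2},\\
X-Z&=\frac{163x^3-313x^2+144x}{144(x-1)^3}\\
&\quad+\left[\frac1{24}-\frac3{8(x-1)^2}-\frac{90x^3-207x^2+146x-32}{72(x-1)^4}\right]\ln x,\\
E&=\frac{x(x^2+11x-18)}{12(x-1)^3}-\frac{9x^2-16x+4}{6(x-1)^4}\ln x .
\end{align*}
The first line shows that $X-Y$ increases and that $X>Y>x/8$. For $x\geq56$ the rational part of $X-Z$ is below $167/144$, so $X-Z<1.16+\frac1{24}\ln x$. In the same range $E>0$, since its first term exceeds $1/12$ and its second is below $0.003$ in size.

At the top mass $X-Z=0.836$ and $E=0.275$. With~(\ref{ranges}) we find
\[
F(x)+kX(x)\leq F_t+kX_t+4.8+\tfrac12\ln x .
\]
The right side divided by $x$ is positive and decreasing. Hence $\kappa\equiv-F(x)/X(x)\geq\kappa_0$ for all $x\geq x_0$. Eliminating $\eta'$ between~(\ref{KL}) and~(\ref{eps}) gives
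\[
I=X_t\eta+\frac{F_t\eta-\epe}{\kappa},
\]
and~(\ref{Kbound}) follows.

\subsection{Numerical limits}

Tree-level data~\cite{PDG} give $\im\lambda_0\simeq|V_{ub}V_{cb}|\sin\gamma=(1.43\pm0.09)\cdot10^{-4}$ and $|\lambda_0|\leq3.9\cdot10^{-4}$. We use $\epe=(16.6\pm2.3)\cdot10^{-4}$ and $k=9\pm1$. The SM3 result $(17.4\pm6.1)\cdot10^{-4}$ of~\cite{ABB} corresponds to $F_t=12.0\pm4.2$.

For the $B$ decays we take $\rho_s=1.2$ and $\rho_d=1.8$. The latter allows $\Br(B_d\to\mu^+\mu^-)$ up to about $3.3\cdot10^{-10}$, more than twice the limit in~\cite{PDG}. In Table~\ref{tabK} the errors are propagated linearly and added in quadrature, and the limits use $I_{\max}$ plus $1.645$ standard deviations. The lower end of~(\ref{Kbound}) gives a smaller rate in every column.

\begin{table}[ht]
\centering
\begin{tabular}{l|cccc}
$x_0$ & 155 & 260 & 410 & $\infty$\\
approximate mass [TeV] & 1.0 & 1.3 & 1.6 & $\infty$\\ \hline
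$10^4\,\eta_+$ & 2.19 & 1.87 & 1.71 & 1.43\\
$\kappa_0$ & 7.31 & 7.99 & 8.35 & 9\\
$10^4\,I_{\max}$ & $4.6\pm1.4$ & $3.5\pm1.1$ & $3.0\pm0.9$ & $2.2\pm0.8$\\
$10^{10}\,\Br$ & $<3.2$ & $<1.9$ & $<1.4$ & $<0.8$\\ \hline
\end{tabular}
\caption{One-sided $95\%$ CL limits on $\Br(K_L\to\pi^0\nu\bar\nu)$ for all $x_{t'}\geq x_0$.}
\label{tabK}
\end{table}

ATLAS excludes heavy quarks below $1.70$ TeV if they decay only to $Wb$, and below $1.53$ TeV if they decay only to a $W$ and a light quark~\cite{ATLAS}. We quote the limit at $1.3$ TeV to leave room for mixed decays. It lies a factor of about three below the GN bound.

The limit depends on the treatment of isospin breaking in $\epe$. It becomes $1.3\cdot10^{-10}$ for the nonet result $(13.9\pm5.2)\cdot10^{-4}$ of~\cite{ABB}. It becomes $3.0\cdot10^{-10}$ for the isospin-symmetric result $(21.7\pm8.4)\cdot10^{-4}$ of~\cite{RBC}. Result 3 is not optimal, and below about $0.8$ TeV it does not improve on the GN bound.

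\section{Conclusions}

\begin{itemize}
\item The correlation of $\Br(B_q\to\mu^+\mu^-)$ with $B_q$ mixing has the exact boundary~(\ref{region}), set by the lightest admissible $t'$. Heavier quarks and further aligned generations cannot enlarge the region.
\item Any new phase in $B_s$ mixing enhances $\Br(B_s\to\mu^+\mu^-)$ unless $\Delta M_s$ is suppressed. The smallest possible enhancement is~(\ref{floor}).
\item The measured ratio of this rate to $\Delta M_s$ limits an enhancement of $\Delta M_s$ to $4.6\%$ for all $t'$ masses above about $300$ GeV, without input on $|V_{cb}|$.
\item With the isospin-corrected lattice result for $\epe$, the region $\Br(K_L\to\pi^0\nu\bar\nu)>2\cdot10^{-10}$ singled out in~\cite{Heidsieck} is excluded at $95\%$ CL for $m_{t'}\geq1.3$ TeV, at one loop.
\end{itemize}

\end{document}
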